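\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ninf}[1]{\|#1\|_{\infty}}
\DeclareMathOperator{\divo}{div}

\title{A Short Proof of the Existence of Classical Solutions\\
to the Mean Field Game System of Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
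\maketitle

\begin{abstract}
We study second-order mean field games of controls on the torus, with a
Hamiltonian of power growth and no monotonicity assumption.

We give a short proof of Kobeissi's existence theorem, in all five of its
cases. The gradient of the value function is estimated by comparing a
translate of this function with a multiple of it, so the equation is never
differentiated. All the regularity that is needed comes from the heat kernel.

The proof dispenses with the H\"older assumptions on the data. It also shows
that two of the five cases are the endpoints of a family of sufficient
conditions.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Mean field games, which originate in the works of Lasry and Lions \cite{LL}
and of Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria among
a continuum of agents. In a mean field game of controls (MFGC), each agent
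reacts to the joint law $\mu$ of the states and controls of the population.
Given a horizon $T>0$ and a viscosity $\nu>0$, the value function $u$, the
density of states $m$ and the law $\mu$ solve, on $[0,T]\times\TT^d$,
\begin{subequations}\label{eq:MFGC}
\begin{align}
&-\partial_tu-\nu\Delta u+H(x,\nabla u,\mu(t))=0,\label{eq:HJB}\\
&\partial_tm-\nu\Delta m-\divo\bigl(H_p(x,\nabla u,\mu(t))\,m\bigr)=0,
\label{eq:FPK}\\
&\mu(t)=\bigl(I_d,-H_p(\cdot,\nabla u(t,\cdot),\mu(t))\bigr)\#m(t),
\label{eq:mu}\\
&u(T,\cdot)=g(\cdot,m(T)),\qquad m(0,\cdot)=m_0.\label{eq:data}
\end{align}
\end{subequations}
Two features set this system apart from the usual one. Relation
\eqref{eq:mu} is implicit. Moreover, the size of $\mu$ is governed by
$\nabla u$, so the maximum principle alone does not bound $u$.

Kobeissi \cite[Theorem 2.5]{K} proved that \eqref{eq:MFGC} has a classical
solution when \eqref{eq:mu} is contractive, $H$ grows like $|p|^q$, and one of
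five additional conditions holds. Our purpose is to prove this theorem more
simply. The argument differs from the original one in three ways.
\begin{enumerate}[label=\textbf{\arabic*)}]
\item The gradient estimate in \cite{K} mollifies and differentiates
\eqref{eq:HJB}, and then studies $\varphi(u)|\nabla u|^2$ for a doubly
exponential weight $\varphi$ with two parameters. One of the five cases needs
a second version of this computation. We look instead at a maximum point of
\[
u(t,x+h)-(1+\ee)u(t,x),
\]
with $\ee$ proportional to $|h|$, and use the convexity of $H$ once. This
gives a single estimate which serves in all cases.

\item In \cite{K}, $u$ is shown to be classical through the H\"older
continuity in time of $\mu$. That requires H\"older estimates and a positive
lower bound for $m$, a quantitative stability result for \eqref{eq:mu}, and an
extra assumption on $H$. We need none of these, because the heat equation has
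a classical solution as soon as its source is continuous in $(t,x)$ and
H\"older continuous in $x$ only.

\item We take as unknown the pair formed by the source term of \eqref{eq:HJB}
and the drift of \eqref{eq:FPK}. Only linear partial differential equations
then have to be solved, and neither truncation nor viscosity solutions appear.
\end{enumerate}
No result of \cite{K} is used in the proofs. The short-time uniqueness result
of that paper is a separate statement, which we do not discuss.

\subsection*{Related literature}
Early results on MFGCs can be found in \cite{GPV,CL}. The closest work is
\cite{K}. From it we keep the structural assumptions, the contraction argument
for \eqref{eq:mu} with its moment bound, and the use of the maximum principle
and of the energy identity. We also keep the plan of bounding $\nabla u$ by $u$
and concluding with a differential inequality. The monotone case is treated in
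\cite{Kmono}. Graber and Rosengartner \cite{GR} adapt both papers to bounded
domains with a Bernstein-type argument, and the doubly exponential weight is
used again in \cite{GMR}. Leray--Schauder arguments for MFGCs appear in
\cite{BHP,Kmono,GR}; the homotopy in \cite{GR} is close to ours. A
probabilistic approach for costs of quadratic growth is developed in
\cite{HS}.

Our gradient estimate is an elementary relative of the weak Bernstein method
of Barles \cite{B}, in which differences replace derivatives. For superlinear
Hamiltonians, that method is combined with an exponential change of unknown by
Barles and Souganidis \cite{BS}; see also Ley and Nguyen \cite{LN}. When $u>0$,
comparing $u(t,x+h)$ with $(1+\ee)u(t,x)$ amounts to estimating an increment
of $\log u$, so the mechanism is the same. Multiplying a solution by a constant
close to $1$ is also a classical way of using convexity, see \cite{I}. What we
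add is a form of the argument which absorbs the nonlocal dependence on
$\nabla u$ under exactly the smallness condition of \cite{K}. The facts on
heat potentials that we use are classical \cite[Chapter 1]{F}.

\subsection*{Organization of the paper}
The assumptions and results are stated in Section \ref{sec:not}. Relation
\eqref{eq:mu} is solved in Section \ref{sec:FP}, the a priori estimates are
derived in Section \ref{sec:apriori}, and existence is proved in Section
\ref{sec:exi}. Section \ref{sec:appli} gives an example outside the scope of
\cite{K}. For completeness, two standard linear lemmas are proved in the
appendix.

\section{Notations and assumptions}
\label{sec:not}
\subsection{Notations and definitions}
Let $Q=[0,T]\times\TT^d$. Spaces $C^0$ carry the supremum norm, and
$C^{1,2}(Q)$ consists of the functions $u$ such that $u$, $\partial_tu$,
$\nabla u$ and $D^2u$ are continuous on $Q$; here $\nabla$ and $D$ act on $x$.
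We write $\cM$ for the closed subset of $C^0(Q)$ formed by the functions $m$
such that $m(t)$ is a probability density for every $t$.

Fix $q\in(1,\infty)$ and $q_0\in[1,\infty]$, and let $q'=q/(q-1)$. Sets of
measures carry the weak* topology. Let $\cG_R$ be the set of the measures
$\mu=(I_d,\alpha)\#m$ on $\TT^d\times\RR^d$, where $m\in\cP(\TT^d)$ and
$\alpha:\TT^d\to\RR^d$ is a Borel map with $|\alpha|\le R$. For such a measure
we set
\[
\Lambda(\mu)=\|\alpha\|_{L^{q_0}(m)},\qquad
L(x,p,\mu)=p\cdot H_p(x,p,\mu)-H(x,p,\mu).
\]

For $b\in C^0(Q;\RR^d)$, a function $m\in\cM$ with $m(0)=m_0$ is a weak
solution of $\partial_tm-\nu\Delta m-\divo(bm)=0$ if, for all
$\varphi\in C^{1,2}(Q)$,
\begin{equation}\label{eq:weak}
\int_{\TT^d}\varphi(T)m(T)-\int_{\TT^d}\varphi(0)m_0
=\int_Q(\partial_t\varphi+\nu\Delta\varphi-b\cdot\nabla\varphi)\,m .
\end{equation}

\begin{definition}\label{def:sol}
Let $\sigma\in(0,1]$. A triple $(u,m,\mu)$ is a $\sigma$-solution if
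$u\in C^{1,2}(Q)$ and $m\in\cM$ satisfy \eqref{eq:data}, and
\begin{itemize}
\item $\partial_tu+\nu\Delta u=\sigma H(x,\nabla u,\mu(t))$ on $Q$;
\item \eqref{eq:weak} holds with $b=\sigma H_p(x,\nabla u,\mu(t))$;
\item $\mu(t)=(I_d,\alpha(t))\#m(t)$ for all $t$, where
$\alpha=-H_p(x,\nabla u,\mu(t))$ is continuous on $Q$.
\end{itemize}
A solution to \eqref{eq:MFGC} is a $1$-solution.
\end{definition}
The measures $\mu(t)$ then have compact support and depend continuously on
$t$. Hence a $1$-solution is a solution in the sense of
\cite[Definition 2.1]{K}.

\subsection{Assumptions}
\label{subsec:assum}
The following assumptions are in force throughout. They involve constants
$C_0,C_1,C_2>0$, $\lambda_0\in[0,1)$ and $\lambda_1,\lambda_2\ge0$, and we set
\[
\kappa=\frac{C_1}{1-\lambda_0}.
\]
The inequalities are required for all $x\in\TT^d$, $p\in\RR^d$ and
$\mu,\mu^1,\mu^2\in\bigcup_R\cG_R$.
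\begin{itemize}[leftmargin=3.5em]
\item[\textbf{A1}] $H$ is differentiable in $(x,p)$ and convex in $p$. Each
map $H(x,p,\cdot)$ is continuous on every $\cG_R$.
\item[\textbf{A2}] $g$ is continuous on $\TT^d\times\cP(\TT^d)$ and of class
$C^2$ in $x$, with $|g|,|\nabla g|,|D^2g|\le C_0$.
\item[\textbf{A3}] $m_0$ is a continuous probability density.
\item[\textbf{FP1}] $|H_p(x,p,\mu)|\le C_1(1+|p|^{q-1})+\lambda_0\Lambda(\mu)$.
\item[\textbf{FP2}] $|H_p(x,p,\mu^1)-H_p(x,p,\mu^2)|
\le\lambda_0\|\alpha^1-\alpha^2\|_{L^{q_0}(m)}$ whenever
$\mu^i=(I_d,\alpha^i)\#m$.
\item[\textbf{B1}] $|H(x,0,\mu)|\le C_0+\lambda_2\Lambda(\mu)^{q'}$.
\item[\textbf{B2}] $|H_x(x,p,\mu)|\le C_0(1+|p|^q+\Lambda(\mu)^{q'})$.
\item[\textbf{B3}] $L(x,p,\mu)\ge
C_2^{-1}\bigl(|p|^q-\lambda_1\Lambda(\mu)^{q'}\bigr)-C_0$, and
$\lambda_1<\kappa^{-q'}$.
\end{itemize}
These are implied by the assumptions with the same names in \cite{K}, where
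$C_0$, $C_1$ and $C_2$ are all denoted by $C_0$. With the three constants
separated, $C_0$ enters no smallness condition and may be increased freely.
We have dropped Assumption \textbf{T} of \cite{K} (H\"older dependence of $H$
and $H_p$ on the measure), the H\"older continuity of $H_p$, $D^2g$ and $m_0$,
and the positivity of $m_0$.

In the a priori estimates, $C$ denotes a constant which depends only on the
data, and never on $\sigma$ or on the solution.

\subsection{Main results}
The first lemma solves \eqref{eq:mu}.

\begin{lemma}\label{lem:FP}
For each $(p,m)\in C^0(Q;\RR^d)\times\cM$ there is a unique
$\alpha\in C^0(Q;\RR^d)$ such that
\[
\alpha(t,x)=-H_p(x,p(t,x),\mu(t)),\qquad\text{where }
\mu(t)=(I_d,\alpha(t))\#m(t).
\]
The formula $N(p,m)(t,x)=(H,H_p)(x,p(t,x),\mu(t))$ defines a continuous map
$N$ from $C^0(Q;\RR^d)\times\cM$ to $C^0(Q;\RR\times\RR^d)$. Moreover,
\begin{equation}\label{eq:moment}
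\Lambda(\mu(t))\le
\kappa\Bigl(1+\bigl\||p(t)|^{q-1}\bigr\|_{L^{q_0}(m(t))}\Bigr).
\end{equation}
\end{lemma}

The second lemma contains the a priori estimates. For $r\in[1,q]$ we consider
the condition
\begin{equation}\label{eq:Hxr}
|H_x(x,p,\mu)|\le C_0\Bigl(1+|p|^r+\Lambda(\mu)^{\frac r{q-1}}\Bigr),
\end{equation}
which is \textbf{B2} when $r=q$. With a $\sigma$-solution we associate the
continuous nonincreasing functions
\[
U(t)=\max_{[t,T]\times\TT^d}|u|,\qquad
P(t)=\max\Bigl\{1,\max_{[t,T]\times\TT^d}|\nabla u|\Bigr\}.
\]

\begin{lemma}\label{lem:apriori}
Every $\sigma$-solution satisfies, for $t\in[0,T]$,
\begin{equation}\label{eq:U}
U(t)\le C_0+\sigma\int_t^T\ninf{H(\cdot,0,\mu(s))}\,ds .
\end{equation}
If \eqref{eq:Hxr} holds, then, with $C$ independent of $T$,
\begin{equation}\label{eq:P}
P(t)^{q+1-r}\le C\,(1+U(t)).
\end{equation}
In particular, $P\le C(1+U)$ always holds.
\end{lemma}

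\begin{theorem}\label{thm:main}
Under the assumptions of paragraph \ref{subsec:assum}, system \eqref{eq:MFGC}
has a solution in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $q_0\le q'$ and $\lambda_1+C_2\lambda_2<\kappa^{-q'}$;
\item for some $r\in[1,q]$, condition \eqref{eq:Hxr} holds and
$|H(x,0,\mu)|\le C_0\bigl(1+\Lambda(\mu)^{\frac{q+1-r}{q-1}}\bigr)$;
\item $T\le T_0$, where $T_0>0$ depends only on the constants in the
assumptions.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Theorem 2.5]{K}}]\label{cor:K}
Under the same assumptions, each of the following conditions ensures that
\eqref{eq:MFGC} has a solution:
\begin{enumerate}[label=\alph*)]
\item $q_0\le q'$ and $|H(x,0,\mu)|\le C_0(1+\Lambda(\mu)^{\tilde q})$ for
some $\tilde q<q'$;
\item $q_0\le q'$ and $\lambda_1+C_2\lambda_2<(1-\lambda_0)^{q'}/C_1^{q'}$;
\item $|H(x,0,\mu)|\le C_0(1+\Lambda(\mu)^{q'-1})$;
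\item $|H_x(x,p,\mu)|\le C_0(1+|p|+\Lambda(\mu)^{q'-1})$;
\item $T\le T_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cases b) and e) are (i) and (iii). In case a), \textbf{B1} holds with
$\lambda_2>0$ as small as we wish once $C_0$ is increased, so (i) applies.
Since $q'-1=1/(q-1)$, case c) is (ii) with $r=q$, by \textbf{B2}. Case d) is
(ii) with $r=1$, by \textbf{B1}, once $C_0\ge\lambda_2$.
\end{proof}

\section{The fixed point in $\mu$ and the proof of Lemma \ref{lem:FP}}
\label{sec:FP}

\emph{First step: $H$ and $H_p$ are jointly continuous on
$\TT^d\times\RR^d\times\cG_R$.}
By \textbf{FP1} and \textbf{B2}, $H$ is locally Lipschitz in $(x,p)$,
uniformly in $\mu\in\cG_R$. With \textbf{A1}, this gives the joint continuity
of $H$. If $(x_n,p_n,\mu_n)\to(x,p,\mu)$, the vectors $H_p(x_n,p_n,\mu_n)$ are
bounded by \textbf{FP1}. Passing to the limit in the convexity inequality, we
see that each of their limit points $\xi$ satisfies
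$H(x,p',\mu)\ge H(x,p,\mu)+\xi\cdot(p'-p)$ for all $p'$. Hence
$\xi=H_p(x,p,\mu)$.

\medskip\noindent\emph{Second step: the contraction.}
For $p,\alpha\in C^0(Q;\RR^d)$ and $m\in\cM$, set
\[
\Phi(p,m,\alpha)(t,x)=-H_p\bigl(x,p(t,x),(I_d,\alpha(t))\#m(t)\bigr).
\]
The measure $(I_d,\alpha(t))\#m(t)$ is continuous in $(t,m,\alpha)$, since it
acts on a test function $\psi$ by $\int\psi(x,\alpha(t,x))m(t,x)\,dx$. By the
first step, the right-hand side above is jointly continuous in
$(t,x,p,m,\alpha)$. As $Q$ is compact, $\Phi$ is a continuous map with values
in $C^0(Q;\RR^d)$. The same reasoning applies with $H$ in place of $H_p$.

By \textbf{FP2}, $\Phi(p,m,\cdot)$ is a $\lambda_0$-contraction, so it has a
unique fixed point $\alpha$. If $\alpha'$ is the fixed point for $(p',m')$,
then
\[
(1-\lambda_0)\ninf{\alpha'-\alpha}
\le\ninf{\Phi(p',m',\alpha)-\Phi(p,m,\alpha)}.
\]
Thus $\alpha$, and therefore $N(p,m)$, depends continuously on $(p,m)$.
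Finally, taking the $L^{q_0}(m(t))$-norm in \textbf{FP1} gives
\[
\Lambda(\mu(t))\le
C_1\Bigl(1+\bigl\||p(t)|^{q-1}\bigr\|_{L^{q_0}(m(t))}\Bigr)
+\lambda_0\Lambda(\mu(t)),
\]
which is \eqref{eq:moment}.\qed

\section{A priori estimates and the proof of Lemma \ref{lem:apriori}}
\label{sec:apriori}
Let $(u,m,\mu)$ be a $\sigma$-solution. By \eqref{eq:moment},
\begin{equation}\label{eq:LP}
\Lambda(\mu(s))\le\kappa\bigl(1+P(t)^{q-1}\bigr)\le2\kappa P(t)^{q-1}
\qquad\text{for }t\le s\le T.
\end{equation}
Both estimates rest on the following fact. If $w\in C^{1,2}(Q)$ attains its
maximum over $[t,T]\times\TT^d$ at a point $(s,x)$ with $s<T$, then
\begin{equation}\label{eq:max}
\nabla w(s,x)=0\qquad\text{and}\qquad(\partial_tw+\nu\Delta w)(s,x)\le0 .
\end{equation}

\subsection{The estimate on $u$}
The function $k(s)=\ninf{H(\cdot,0,\mu(s))}$ is continuous by Section
\ref{sec:FP}. For $\ee>0$ and either sign, let
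\[
w(s,x)=\pm u(s,x)-\int_s^T(\sigma k(\tau)+\ee)\,d\tau .
\]
Wherever $\nabla w=0$, we have
$\partial_tw+\nu\Delta w=\pm\sigma H(x,0,\mu(s))+\sigma k(s)+\ee>0$. By
\eqref{eq:max}, $w$ is maximal at time $T$, so $w\le C_0$. Letting $\ee\to0$
gives \eqref{eq:U}.

\subsection{The estimate on $\nabla u$}
Fix $t$, and write $P=P(t)$ and $U=U(t)$.

\medskip\noindent\emph{First step: two bounds on the Hamiltonian.}
By \textbf{B3}, we can fix $\theta\in(0,1)$ and $\delta>0$ such that
$C_2^{-1}(\theta^q-\lambda_1\kappa^{q'})=2\delta$. For $s\ge t$ and
$|p|\ge\theta P$, \textbf{B3} and \eqref{eq:LP} give
\[
L(x,p,\mu(s))\ge
C_2^{-1}\Bigl(\theta^qP^q-\lambda_1\kappa^{q'}(1+P^{q-1})^{q'}\Bigr)-C_0 .
\]
Since $(q-1)q'=q$, the right-hand side is equivalent to $2\delta P^q$ as
$P\to\infty$. It therefore exceeds $\delta P^q$ for $P>P_0$, where
$P_0\ge\max(1,C_0/\theta)$ depends only on the constants in the assumptions.
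If $P\le P_0$, then \eqref{eq:P} is clear, so we assume $P>P_0$. For
$s\in[t,T]$ and $x\in\TT^d$ we then have
\begin{align}
L(x,p,\mu(s))&>\delta P^q&&\text{if }|p|\ge\theta P,\label{eq:Lbig}\\
|H_x(x,p,\mu(s))|&\le AP^r&&\text{if }|p|\le P.\label{eq:Hxsmall}
\end{align}
The second line follows from \eqref{eq:Hxr} and \eqref{eq:LP}, with
$A=C_0(2+(2\kappa)^{r/(q-1)})$.

\medskip\noindent\emph{Second step: comparing a translate with a multiple.}
For $h\in\RR^d\setminus\{0\}$, set
\[
\ee=\frac{AP^r|h|}{\delta P^q},\qquad w(s,x)=u(s,x+h)-(1+\ee)u(s,x).
\]
Let $(s,x)$ maximize $w$ over $[t,T]\times\TT^d$, and let $p=\nabla u(s,x)$. We
claim that $|p|\le\theta P$.

If $s=T$, then $|p|\le C_0\le\theta P$ by \textbf{A2}. If $s<T$, then
\eqref{eq:max} gives $\nabla u(s,x+h)=(1+\ee)p$; in particular
$|(1+\ee)p|\le P$. We use in turn \eqref{eq:max} with the equation of $u$, the
bound \eqref{eq:Hxsmall}, and the convexity inequality
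$H(x,(1+\ee)p)\ge H(x,p)+\ee\,p\cdot H_p(x,p)$. Omitting the argument $\mu(s)$,
we obtain
\begin{align*}
0&\ge H(x+h,(1+\ee)p)-(1+\ee)H(x,p)\\
&\ge H(x,(1+\ee)p)-(1+\ee)H(x,p)-AP^r|h|\\
&\ge\ee\bigl(L(x,p)-\delta P^q\bigr).
\end{align*}
By \eqref{eq:Lbig}, this forces $|p|<\theta P$, and the claim is proved.

\medskip\noindent\emph{Third step: conclusion.}
Choose $(s_0,x_0)\in[t,T]\times\TT^d$ with $|\nabla u(s_0,x_0)|=P$. From
$w(s_0,x_0)\le w(s,x)$, Taylor's formula and the claim, we get
\begin{align*}
u(s_0,x_0+h)-u(s_0,x_0)&\le u(s,x+h)-u(s,x)+2\ee U\\
&\le\theta P|h|+\ninf{D^2u}|h|^2+2A\delta^{-1}P^{r-q}U|h| .
\end{align*}
Take $h$ in the direction of $\nabla u(s_0,x_0)$, divide by $|h|$, and let
$h\to0$. This gives $(1-\theta)P\le2A\delta^{-1}P^{r-q}U$, which implies
\eqref{eq:P}. None of $\theta$, $\delta$, $P_0$, $A$ depends on $t$, $T$ or
$\sigma$.\qed

\section{Existence results under additional assumptions}
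\label{sec:exi}
\subsection{Reduction to a bound on $u$}
We use Schaefer's form of the Leray--Schauder theorem
\cite[Theorem 11.3]{GT}: \emph{let $F$ be a continuous map of a Banach space
into itself which is compact, that is, sends bounded sets to relatively
compact sets. If the points $z$ such that $z=\sigma F(z)$ for some
$\sigma\in(0,1]$ form a bounded set, then $F$ has a fixed point.}

Let $S_t=e^{\nu t\Delta}$ be the heat semigroup on $\TT^d$, and let
$Vf(t)=\int_0^tS_{t-s}f(s)\,ds$. We say that a function on $Q$ is
\emph{H\"older in $x$} if it is $\frac12$-H\"older continuous in $x$, uniformly
in $t$. The next two lemmas are standard, and are proved in the appendix.

\begin{lemma}\label{lem:heat}
The linear operator $\nabla V:C^0(Q)\to C^0(Q;\RR^d)$ is compact, and its
values are H\"older in $x$. If $f\in C^0(Q)$ is H\"older in $x$, then
$Vf\in C^{1,2}(Q)$ and $(\partial_t-\nu\Delta)Vf=f$.
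\end{lemma}

\begin{lemma}\label{lem:FPK}
There is a continuous compact map $b\mapsto m$ from $C^0(Q;\RR^d)$ to $\cM$
such that $m(0)=m_0$ and \eqref{eq:weak} holds.
\end{lemma}

\begin{proposition}\label{prop:red}
If $U(0)\le C$ for all $\sigma\in(0,1]$ and all $\sigma$-solutions, then
\eqref{eq:MFGC} has a solution.
\end{proposition}

\begin{proof}
Given $(f,b)\in C^0(Q;\RR\times\RR^d)$, let $m$ be associated with $b$ by
Lemma \ref{lem:FPK}, and set
\[
u(t)=S_{T-t}\,g(\cdot,m(T))-\int_t^TS_{s-t}f(s)\,ds,\qquad
F(f,b)=N(\nabla u,m).
\]
By \textbf{A2} and Ascoli's theorem, $m\mapsto\nabla g(\cdot,m(T))$ is
continuous from $\cM$ to $C^0(\TT^d;\RR^d)$. Lemma \ref{lem:FPK} and Lemma
\ref{lem:heat}, with time reversed, then show that $(f,b)\mapsto(\nabla u,m)$
is continuous and compact. Since $\cM$ is closed and $N$ is continuous, $F$ is
continuous and compact.

Suppose that $(f,b)=\sigma F(f,b)$. This means that
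\[
f=\sigma H(x,\nabla u,\mu(t)),\qquad b=\sigma H_p(x,\nabla u,\mu(t)),
\]
where $\mu$ is associated with $(\nabla u,m)$ by Lemma \ref{lem:FP}. By Lemma
\ref{lem:heat} and \textbf{A2}, $\nabla u$ is H\"older in $x$. So is $f$,
because $H(\cdot,\cdot,\mu(t))$ is locally Lipschitz, uniformly in $t$, by
\textbf{FP1} and \textbf{B2}. As $g(\cdot,m(T))$ is of class $C^2$, Lemma
\ref{lem:heat} now gives $u\in C^{1,2}(Q)$ and $\partial_tu+\nu\Delta u=f$.
Thus $(u,m,\mu)$ is a $\sigma$-solution.

The hypothesis and Lemma \ref{lem:apriori} give $P(0)\le C$, and then
$\Lambda(\mu(t))\le C$ by \eqref{eq:LP}. Hence $\ninf b\le C$ by \textbf{FP1},
and $\ninf f\le C$ by \textbf{B1} and \textbf{FP1}. Schaefer's theorem provides
a fixed point of $F$, which yields a $1$-solution.
\end{proof}

To prove Theorem \ref{thm:main}, it remains to bound $U(0)$ in each of its
three cases. From now on, $(u,m,\mu)$ is a $\sigma$-solution.

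\subsection{Case (i): existence when $q_0\le q'$}
Let $E=\sigma\int_0^T\Lambda(\mu(t))^{q'}dt$, which is finite. By \eqref{eq:U}
and \textbf{B1},
\begin{equation}\label{eq:UE}
U(0)\le C+\lambda_2E .
\end{equation}
Fix $\eta$ with $\lambda_1+C_2\lambda_2<\eta<\kappa^{-q'}$. Since $q_0\le q'$,
\eqref{eq:moment} and Jensen's inequality give
$\Lambda(\mu(t))\le\kappa\bigl(1+\|\nabla u(t)\|_{L^q(m(t))}^{q-1}\bigr)$. As
$\eta\kappa^{q'}<1$, it follows that
\[
\eta\,\Lambda(\mu(t))^{q'}\le\int_{\TT^d}|\nabla u(t)|^qm(t)+C .
\]
We combine this with \textbf{B3}, and then take $\varphi=u$ in \eqref{eq:weak}:
\[
C_2^{-1}(\eta-\lambda_1)E-C\le\sigma\int_QL(x,\nabla u,\mu(t))\,m
=\int_{\TT^d}u(0)m_0-\int_{\TT^d}u(T)m(T)\le U(0)+C_0 .
\]
With \eqref{eq:UE}, this gives $(\eta-\lambda_1-C_2\lambda_2)E\le C$. So
$E\le C$, and $U(0)\le C$ by \eqref{eq:UE}.

\subsection{Case (ii): existence for any $q_0$}
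The hypothesis, \eqref{eq:LP} and \eqref{eq:P} give
\[
\ninf{H(\cdot,0,\mu(s))}\le CP(s)^{q+1-r}\le C(1+U(s)).
\]
Then \eqref{eq:U} yields $U(t)\le C_0+C\int_t^T(1+U(s))\,ds$, and $U(0)\le C$
by Gronwall's lemma.

\subsection{Case (iii): existence for a short horizon}
By \textbf{B1}, \eqref{eq:LP} and $P\le C(1+U)$, we have
$\ninf{H(\cdot,0,\mu(s))}\le C_*(1+U(s))^q$, with $C_*$ independent of $T$ and
$\sigma$. Let $T\le T_0:=\bigl(2C_*(2+C_0)^q\bigr)^{-1}$. If $U(t)=C_0+1$ for
some $t$, then $U\le C_0+1$ on $[t,T]$, and \eqref{eq:U} gives
$U(t)\le C_0+\frac12$, a contradiction. Since $U$ is continuous and
$U(T)\le C_0$, we conclude that $U(0)<C_0+1$. This completes the proof of
Theorem \ref{thm:main}.\qed

\section{An application}
\label{sec:appli}
The values $1<r<q$ cover games to which conditions a)--d) do not apply.
Suppose that each agent pays a kinetic cost, plus a cost which depends on her
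position and grows with the speed of the crowd:
\[
H(x,p,\mu)=\tfrac12|p|^2-W(x)\Lambda(\mu)^{3/2},\qquad2<q_0<\infty,
\]
where $W\in C^1(\TT^d)$ is nonnegative and not constant. The assumptions on
$H$ hold with $q=2$, $C_1=1$, $C_2=2$ and $\lambda_0=\lambda_1=0$. Conditions
a) and b) fail because $q_0>q'$, while c) and d) fail because $\frac32>q'-1$.
Condition (ii) holds with $r=\frac32$. Hence, under \textbf{A2} and
\textbf{A3}, system \eqref{eq:MFGC} has a solution for every $T$.

\appendix
\section{Proofs of the two linear lemmas}
The operator $S_\tau$ is the convolution with a Gaussian kernel $G_\tau$ on
$\RR^d$. For $j\ge1$ we have
$D^jS_\tau\phi(x)=\int D^jG_\tau(y)\,(\phi(x-y)-\phi(x))\,dy$. By scaling,
\begin{equation}\label{eq:kernel}
\ninf{D^jS_\tau\phi}\le C\,\tau^{\frac{\gamma-j}2}\|\phi\|_{C^\gamma},
\qquad\gamma\in\{0,\tfrac12\},\quad 1\le j\le4,\quad\tau>0 .
\end{equation}

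\begin{proof}[Proof of Lemma \ref{lem:heat}]
For $\ee>0$, let $V_\ee f(t)=\int_0^tS_{t-s+\ee}f(s)\,ds$. The kernel is now
smooth, so $V_\ee f\in C^{1,2}(Q)$ and
$(\partial_t-\nu\Delta)V_\ee f=S_\ee f$. Also, $\nabla V_\ee$ is bounded from
$C^0(Q)$ to $C^1(Q;\RR^d)$, hence compact into $C^0(Q;\RR^d)$. As $\ee\to0$,
$S_\ee f\to f$ and $V_\ee f\to Vf$ uniformly.

Let $(j,\gamma)$ be $(1,0)$ or $(2,\frac12)$, and let
$|f|_\gamma=\sup_t\|f(t)\|_{C^\gamma}$. For $0<\ee'<\ee$, the identity
$\partial_\tau S_\tau=\nu\Delta S_\tau$ and \eqref{eq:kernel} give
\[
\ninf{D^j(V_\ee f-V_{\ee'}f)}
\le C|f|_\gamma\int_0^\ee\!\int_0^\infty
(\tau+\rho)^{\frac{\gamma-j}2-1}\,d\tau\,d\rho
\le C|f|_\gamma\,\ee^{1+\frac{\gamma-j}2}.
\]
With $(j,\gamma)=(1,0)$, we see that $\nabla V_\ee\to\nabla V$ in operator
norm, so $\nabla V$ is compact. With $(j,\gamma)=(2,\frac12)$, we see that
$D^2V_\ee f$ converges uniformly when $f$ is H\"older in $x$. Then so does
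$\partial_tV_\ee f$, by the equation, and the last assertion follows.
Finally, \eqref{eq:kernel} gives
\[
|\nabla S_\tau\phi(x)-\nabla S_\tau\phi(y)|
\le C\ninf\phi\min\bigl(\tau^{-\frac12},\tau^{-1}|x-y|\bigr)
\le C\ninf\phi\,\tau^{-\frac34}|x-y|^{\frac12}.
\]
Integrating in $\tau$ shows that $\nabla Vf$ is H\"older in $x$ for every
$f\in C^0(Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:FPK}]
We solve in $C^0(Q)$ the Duhamel equation
\begin{equation}\label{eq:duhamel}
m(t)=S_tm_0+\divo V(bm)(t).
\end{equation}
Equip $C^0(Q)$ with the equivalent norm $\sup_te^{-\omega t}\ninf{m(t)}$. By
\eqref{eq:kernel}, the linear map $m\mapsto\divo V(bm)$ has norm at most
$C\ninf b\,\omega^{-1/2}$. For $b$ in a given ball and $\omega$ large, this is
at most $\frac12$. So \eqref{eq:duhamel} has a unique solution, which is
bounded for $b$ in that ball and depends continuously on $(b,m_0)$ in the
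supremum norm. The map $b\mapsto m$ is then compact, by \eqref{eq:duhamel} and
Lemma \ref{lem:heat}. Equation \eqref{eq:duhamel} also gives $m(0)=m_0$ and,
after integration in $x$, $\int_{\TT^d}m(t)=1$.

If $b$ and $m_0\ge0$ are smooth, the linear equation
$\partial_tm-\nu\Delta m-\divo(bm)=0$ has a classical solution starting from
$m_0$. This solution satisfies \eqref{eq:duhamel}, is nonnegative by the
maximum principle, and satisfies \eqref{eq:weak} by integration by parts. The
last two properties extend to continuous $(b,m_0)$ by uniform approximation.
\end{proof}

\end{document}
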